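\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Non-classical generators]{Non-classical generators of derived categories}
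\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A perfect complex on a projective variety is a generator if no nonzero bounded
complex of coherent sheaves is orthogonal to it. It is a classical generator if
every perfect complex is obtained from it by shifts, cones and direct summands.

We construct, on every normal projective variety of dimension $n\ge 2$, a simple
vector bundle of rank $n+1$ which is a generator but not a classical generator.
It follows that the two notions agree only on a point and on curves of genus at
most one.

We also show that no condition on the span of the classes in $K$-theory restores
the equivalence. On $\PP^n$, $n\ge 2$, we give $n+1$ explicit bundles which form
a basis of the Grothendieck group and have zero orthogonal, but generate a proper
thick subcategory.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

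Let $X$ be a normal projective variety of dimension $n$ over an algebraically
closed field $\KK$ of any characteristic. We write $D^b(X)$ for the bounded
derived category of coherent sheaves and $\Perf(X)$ for the subcategory of
perfect complexes. For $P\in \Perf(X)$ and $M\in D^b(X)$ we set
\[
h(P,M):=\sum_{i\in\ZZ}\dim \Ext^i(P,M).
\]
The complex $P$ is a {\em generator} if $h(P,M)\ne 0$ for every nonzero
$M\in D^b(X)$. It is a {\em classical generator} if the smallest thick
subcategory $\langle P\rangle$ containing it is $\Perf(X)$. For smooth $X$ these
are the notions of Bondal and Van den Bergh \cite{BV}, applied to $D^b(X)$.

Every classical generator is a generator. By a theorem of Ravenel and Neeman the
converse is true if $M$ is allowed to be any complex of quasi-coherent sheaves
(see \cite{N} and \cite[Theorem 2.1.2]{BV}). In geometric problems, however, it is
the coherent orthogonal that matters. Faltings \cite{F} characterizes semistable
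bundles on a curve by the existence of an orthogonal bundle. The Ulrich sheaves of
Eisenbud and Schreyer \cite{ES} are the nonzero sheaves orthogonal to
$\cO_X(1)\oplus\dots\oplus\cO_X(n)$; see \cite{An} for recent non-existence
results for Ulrich bundles. This leads to the following problem: {\em on which
varieties is every generator a classical generator?} Equivalently, when does
every proper thick subcategory $\langle P\rangle$ have a nonzero coherent
orthogonal?

The answer is known for curves. An example of de Jong, explained by Pirozhkov in
\cite{P}, gives a non-classical generator on every curve of genus at least two,
and the thick subcategories on curves are described by Elagin and Lunts
\cite{EL}. These results use that a complex on a smooth curve is the sum of its
shifted cohomology sheaves, so that Riemann--Roch decides whether it vanishes.
In higher dimension examples on particular varieties can be extracted from the
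theory of wild quivers, but we are not aware of a general result. Here we solve
the problem for all normal projective varieties.

\begin{theorem}\label{main}
Assume $n\ge 2$. There is a simple vector bundle $E$ of rank $n+1$ on $X$ with the
following properties.
\begin{enumerate}
\item For every $P\in\Perf(X)$ there is a constant $c_P$ such that
\[
h(P,M)\le c_P\, h(E,M)\qquad\text{for all } M\in D^b(X).
\]
In particular, $E$ is a generator.
\item The cohomology sheaves of every object of $\langle E\rangle$ are locally
free. In particular, $E$ is not a classical generator.
\end{enumerate}
\end{theorem}

Property (1) is stronger than being a generator. It implies that, up to constant
factors, $h(E,-)$ is the same function as $h(G,-)$ for a classical generator $G$.
Together with the case of curves, Theorem \ref{main} gives the classification.

\begin{theorem}\label{classification}
Every generator on $X$ is a classical generator if and only if $X$ is a point or a
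curve of genus at most one.
\end{theorem}

The bundle $E$ is the kernel of a surjection $\varphi$ from a trivial bundle onto
$n+2$ copies of a high twist of a classical generator. The matrix of $\varphi$ has
one block of zeros and is otherwise general. To prove (1) we apply
$\Ext^i(-,M)$ to $\varphi$. The block of zeros is so large that the resulting
linear map cannot be bijective, unless its source and target vanish. This count
needs finite dimensions, which is why it does not apply to quasi-coherent $M$. The
same phenomenon is familiar from Leavitt's algebras without finite dimensional
modules \cite{L}, and from unstable quiver representations \cite{K}.

To prove (2) we show that $E$ is simple and apply Ringel's simplification
\cite{R}. We compute the endomorphisms of $E$ by lifting them to the source and
the target of $\varphi$, as Fantechi and Mir\'o-Roig do for generalized syzygy
bundles of a simple bundle \cite[Proposition 3.5]{FM}. Our target is far from
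simple. We therefore choose the entries of $\varphi$ linearly independent over its
endomorphisms, which is possible after a sufficiently high twist.

The hypotheses that $X$ is normal and that $n\ge2$ give the vanishing of $H^1$ for
very negative bundles, on which the lifting depends. In the last section we show
that our examples can be arranged to span any finitely generated part of the
Grothendieck group, and we write down explicit ones on $\PP^n$. We also explain why
$E$ cannot be taken semistable.

\section{Notation and background material}

Varieties are integral and points are closed. We fix a very ample line bundle
$\cO_X(1)$. The fibre of a vector bundle $G$ at a point $x$ is denoted by $G|_x$.
A {\em thick} subcategory is a strictly full triangulated subcategory closed under
direct summands. The number $h(P,M)$ is finite, because $P$ is perfect and $X$ is
projective.

\subsection{Generators}

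We use the following result of Orlov \cite[Theorem 4]{O}.

\begin{theorem}\label{orlov}
For every $N\in\ZZ$, the bundle $\bigoplus_{j=0}^n\cO_X(N+j)$ is a classical
generator.
\end{theorem}

\begin{remark}\label{serre}
If $M\in D^b(X)$ satisfies $h(\cO_X(-j),M)=0$ for all $j\gg0$, then $M=0$. Indeed,
for $j\gg0$ Serre vanishing gives
$\Ext^i(\cO_X(-j),M)=H^0(X,\mathcal H^i(M)(j))$, and the sheaves
$\mathcal H^i(M)(j)$ are globally generated.
\end{remark}

\subsection{Subcategories generated by simple bundles}

\begin{definition}
Vector bundles $S_1,\dots,S_t$ form a {\em semibrick} if $\End(S_i)=\KK$ for all
$i$ and $\Hom(S_i,S_j)=0$ for $i\ne j$.
\end{definition}

The first assertion below is Ringel's simplification \cite{R}. We include its
short proof.

\begin{lemma}\label{simplification}
Let $S_1,\dots,S_t$ be a semibrick. Let $\cA$ be the category of sheaves having a
finite filtration with successive quotients among the $S_i$. Then $\cA$ is closed
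under kernels, cokernels and extensions. Moreover,
$\langle S_1\oplus\dots\oplus S_t\rangle$ consists of the objects of $D^b(X)$ all
of whose cohomology sheaves lie in $\cA$.
\end{lemma}

\begin{proof}
Closure under extensions is clear. We first claim that a nonzero map
$f:S_i\to B$ with $B\in\cA$ is injective with cokernel in $\cA$. Write
$0\to B'\to B\to S_j\to0$, where $B'$ has a shorter filtration. If the composition
$S_i\to S_j$ is nonzero, it is an isomorphism, and $f$ is split injective with
cokernel $B'$. Otherwise $f$ factors through $B'$, and the claim follows by
induction.

Now let $f:A\to B$ be any map in $\cA$. We argue by induction on the length of a
filtration of $A$, whose first step we call $S$. If $f|_S=0$, then $f$ induces
$\bar f:A/S\to B$. The two maps have the same cokernel, and $\ker f$ is an
extension of $\ker\bar f$ by $S$. If $f|_S\neq0$, then by the claim $f|_S$ is
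injective and $B/f(S)\in\cA$. In this case the induced map $A/S\to B/f(S)$ has the
same kernel and cokernel as $f$. In both cases $\ker f$ and $\coker f$ lie in
$\cA$.

It follows that $\cA$ is closed under direct summands, and that the complexes with
cohomology in $\cA$ form a thick subcategory. This subcategory contains the $S_i$.
Each of its objects is built from the $S_i$ by means of truncation triangles and
the given filtrations.
\end{proof}

\begin{corollary}\label{proper}
Assume $n\ge1$ and let $S_1,\dots,S_t$ be a semibrick. Every object of
$\langle S_1\oplus\dots\oplus S_t\rangle$ has locally free cohomology sheaves, and
$S_1\oplus\dots\oplus S_t$ is not a classical generator.
\end{corollary}

\begin{proof}
The sheaves in $\cA$ are locally free. The structure sheaf of a hyperplane section
of $X$ is perfect and is not locally free.
\end{proof}

\subsection{Homomorphisms between kernel bundles}

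The next lemma is the form in which we need the argument of
\cite[Propositions 3.5 and 4.1]{FM}.

\begin{lemma}\label{lift}
Let $\varphi:W\otimes\cO_X\to F$ and $\varphi':W'\otimes\cO_X\to F'$ be surjections
of vector bundles, with kernels $S$ and $S'$. Assume $H^1(X,F^*)=0$. Then every map
$f:S\to S'$ is the restriction of a linear map $\alpha:W\to W'$, and there is a map
$\beta:F\to F'$ such that $\beta\varphi=\varphi'\alpha$.
\end{lemma}

\begin{proof}
We have $\Ext^1(F,W'\otimes\cO_X)=0$, so the composition
$S\to S'\subset W'\otimes\cO_X$ extends to $W\otimes\cO_X$. The extension is a
constant matrix $\alpha$, since $H^0(X,\cO_X)=\KK$. It sends $S$ into $S'$, and
hence induces $\beta$ on the quotients.
\end{proof}

\section{Definition of the bundles $S_\Gamma$}

In this section $n\ge2$. We study kernels of general matrices with a prescribed
set of zero entries.

\begin{definition}
A {\em pattern} consists of a finite set $I$ of rows, a finite set $J$ of columns,
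a nonzero vector bundle $G_i$ for each $i\in I$, and a subset
$\Gamma\subset I\times J$ which meets every row and every column. We denote it by
$\Gamma$, and we regard it as a bipartite graph with vertex set $I\sqcup J$.

For $I'\subset I$, let $\Gamma(I')$ be the set of columns joined to some row in
$I'$. The pattern is {\em wide} if
\begin{equation}\label{hall}
|\Gamma(I')|\ \ge\ n+\sum_{i\in I'}\rk G_i
\qquad\text{for every nonempty } I'\subset I.
\end{equation}
\end{definition}

A pattern is wide if and only if all its connected components are wide. For an
integer $N$ we put
\[
F:=\bigoplus_{i\in I}G_i(N),\qquad
V:=\bigoplus_{(i,c)\in\Gamma}H^0(X,G_i(N)).
\]
We view an element $\varphi=(s_{ic})$ of $V$ as a map $\varphi:\cO_X^{J}\to F$, by
setting $s_{ic}=0$ for $(i,c)\notin\Gamma$.

\begin{lemma}\label{surjective}
If $\Gamma$ is wide and every $G_i(N)$ is globally generated, then a general
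$\varphi\in V$ is surjective.
\end{lemma}

\begin{proof}
The map $\varphi$ fails to be surjective if and only if there are a point $x$ and a
nonzero covector $\xi=(\xi_i)\in (F|_x)^*$ such that
\begin{equation}\label{covector}
\sum_{i\in I}\xi_i\big(s_{ic}(x)\big)=0\qquad\text{for all }c\in J.
\end{equation}
Fix the set $I'=\{i\mid \xi_i\ne0\}$. The corresponding pairs $(x,[\xi])$ form a
variety of dimension $n-1+\sum_{i\in I'}\rk G_i$. Given such a pair, the equation
(\ref{covector}) is a nonzero linear condition on $\varphi$ for each
$c\in\Gamma(I')$, by global generation. Different columns involve different
summands of $V$, so these $|\Gamma(I')|$ conditions are independent. By
(\ref{hall}), the triples $(x,[\xi],\varphi)$ satisfying (\ref{covector}) form a
variety of dimension less than $\dim V$. Therefore they do not dominate $V$.
\end{proof}

\subsection{Independence and simplicity}

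\begin{definition}
We call $\varphi=(s_{ic})\in V$ {\em independent} if, for every $k\in I$, the
linear map
\[
\mu_k:\bigoplus_{(i,c)\in\Gamma}\Hom(G_i,G_k)\longrightarrow H^0(X,G_k(N)),
\qquad (f_{ic})\longmapsto\sum_{(i,c)\in\Gamma}f_{ic}(s_{ic}),
\]
is injective.
\end{definition}

\begin{lemma}\label{independent}
For $N\gg0$, a general $\varphi\in V$ is independent.
\end{lemma}

\begin{proof}
Independence is an open condition, so one example is enough. For each
$e=(i,c)\in\Gamma$ we choose a finite set $Z_e\subset X$ and vectors
$v_x\in G_i|_x$, for $x\in Z_e$, with two properties: the sets $Z_e$ are pairwise
disjoint, and no nonzero map $f:G_i\to\bigoplus_kG_k$ kills $v_x$ for all
$x\in Z_e$.

These data can be chosen one point at a time. The maps $f$ which kill the vectors
chosen so far form a finite dimensional space. A nonzero such $f$ is nonzero on the
fibres over a dense open subset of $X$. Hence there are an unused point $x$ and a
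vector $v_x$ with $f(v_x)\ne0$, and adding them lowers the dimension of that space.

The set $Z=\bigcup_eZ_e$ does not depend on $N$. We trivialize $\cO_X(1)$ on $Z$.
For $N\gg0$ all the maps $H^0(X,G_i(N))\to\bigoplus_{x\in Z}G_i|_x$ are surjective.
Choose $s_e$ with value $v_x$ at each $x\in Z_e$ and value $0$ on
$Z\setminus Z_e$. If $\sum_ef_e(s_e)=0$, then evaluation on $Z_e$ shows that $f_e$
kills all the $v_x$ with $x\in Z_e$. Thus $f_e=0$ for every $e$.
\end{proof}

\begin{definition}\label{defS}
Let $\Gamma$ be a wide pattern. Take $N$ so large that Lemmas \ref{surjective} and
\ref{independent} apply and that $H^1(X,F^*)=0$. The last condition holds for
$N\gg0$ by the lemma of Enriques--Severi--Zariski
\cite[Corollary III.7.8]{H}, because $X$ is normal of dimension at least two.
Choose a surjective and independent $\varphi\in V$ and set
\[
S_\Gamma:=\ker\big(\varphi:\cO_X^J\to F\big).
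\]
\end{definition}

If $\Gamma_1,\dots,\Gamma_t$ are the connected components of $\Gamma$, then
$\varphi$ is block diagonal and
$S_\Gamma=S_{\Gamma_1}\oplus\dots\oplus S_{\Gamma_t}$. Each summand is a vector
bundle of rank at least $n$, by (\ref{hall}).

\begin{proposition}\label{semibrick}
The bundles $S_{\Gamma_1},\dots,S_{\Gamma_t}$ form a semibrick.
\end{proposition}

\begin{proof}
Let $f$ be an endomorphism of $S_\Gamma$. By Lemma \ref{lift}, it is the
restriction of a scalar matrix $\alpha=(\alpha_{cd})_{c,d\in J}$, and
$\beta\varphi=\varphi\alpha$ for some $\beta=(\beta_{ki})$ with
$\beta_{ki}\in\Hom(G_i,G_k)$. The entry of this identity in row $k$ and column $d$
is
\[
\sum_{i\,:\,(i,d)\in\Gamma}\beta_{ki}(s_{id})
\;-\sum_{c\,:\,(k,c)\in\Gamma}\alpha_{cd}\,s_{kc}=0 .
\]
The only element of $\Gamma$ that can occur in both sums is $(k,d)$. As $\mu_k$ is
injective, we obtain
\[
\alpha_{cd}=0\ \text{ if } c\ne d \text{ and }(k,c)\in\Gamma,
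\qquad
\beta_{kk}=\alpha_{dd}\id\ \text{ if }(k,d)\in\Gamma .
\]
Every column $c$ is joined to some row $k$, so $\alpha$ is diagonal. By the second
relation, two columns joined to the same row have the same diagonal entry. Hence
$\alpha_{dd}$ depends only on the connected component of $d$. This shows that $f$
preserves each $S_{\Gamma_j}$ and acts on it by a scalar.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first fix the pattern and prove the inequalities that it imposes. They hold for
an arbitrary bundle $G$, which will then be taken to be a classical generator.

\subsection{A pattern with one block of zeros}

Let $G$ be a vector bundle of rank $g\ge1$, and set
\[
p:=g+1,\qquad q:=n+2 .
\]
The pattern $\Gamma_G$ has rows $1,\dots,q$, all carrying the bundle $G$, and
columns $1,\dots,pq-1$. A pair $(i,c)$ belongs to $\Gamma_G$ if and only if $i=1$
or $c>p$. Thus the first $p$ columns vanish outside the first row.

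\begin{lemma}\label{wide}
The pattern $\Gamma_G$ is connected and wide.
\end{lemma}

\begin{proof}
The first row is joined to every column and the last column to every row, so
$\Gamma_G$ is connected. If $1\in I'$, then
$|\Gamma_G(I')|=pq-1=qg+n+1$. If $I'$ is nonempty and $1\notin I'$, then
$|I'|\le q-1$ and $|\Gamma_G(I')|=p(q-1)-1=(q-1)g+n$. In both cases (\ref{hall})
holds.
\end{proof}

A surjective $\varphi$ with this pattern gives an exact sequence
\begin{equation}\label{defE}
0\to E\to\cO_X^{\oplus (pq-1)}\xrightarrow{\ \varphi\ }G(N)^{\oplus q}\to0,
\end{equation}
where $E$ is a vector bundle of rank $pq-1-qg=n+1$.

\begin{proposition}\label{inequalities}
Let $E$ be as in (\ref{defE}), let $M\in D^b(X)$, and put
$e_i:=\dim\Ext^i(E,M)$. Then, for every $i\in\ZZ$,
\begin{align*}
\dim\Ext^i(\cO_X,M)&\le e_{i-1}+q\,e_i,\\
\dim\Ext^i(G(N),M)&\le p\,e_{i-1}+(pq-1)\,e_i .
\end{align*}
\end{proposition}

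\begin{proof}
Write $A=\Ext^i(G(N),M)$ and $B=\Ext^i(\cO_X,M)$, and let $a$ and $b$ be their
dimensions. From (\ref{defE}) we get an exact sequence
\[
\Ext^{i-1}(E,M)\to A^{\oplus q}\xrightarrow{\ \rho\ }B^{\oplus(pq-1)}
\to\Ext^i(E,M).
\]
The kernel of $\rho$ has dimension at most $e_{i-1}$, so
\begin{equation}\label{first}
qa\le(pq-1)b+e_{i-1}.
\end{equation}
Let $\rho':A^{\oplus q}\to B^{\oplus p}$ be the composition of $\rho$ with the
projection onto the first $p$ summands. Its cokernel is a quotient of
$\coker\rho$, and so has dimension at most $e_i$. The first $p$ columns of
$\varphi$ vanish outside the first row. Hence $\rho'$ factors through the first
summand of $A^{\oplus q}$, and its rank is at most $a$. Therefore
\begin{equation}\label{second}
pb\le a+e_i .
\end{equation}
Combining (\ref{first}) and (\ref{second}) we find
\[
pqb\le qa+qe_i\le(pq-1)b+e_{i-1}+qe_i ,
\]
that is, $b\le e_{i-1}+qe_i$. Substituting this bound in (\ref{first}) gives
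$qa\le pq\,e_{i-1}+q(pq-1)e_i$, which is the second inequality.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

Take $G=\bigoplus_{j=0}^n\cO_X(j)$ and $E=S_{\Gamma_G}$. By Lemma \ref{wide} and
Proposition \ref{semibrick}, $E$ is a simple bundle, and its rank is $n+1$.
Assertion (2) is Corollary \ref{proper} with $t=1$.

Consider the perfect complexes $P$ for which a constant $c_P$ as in (1) exists. They
form a thick subcategory, because $h(-,M)$ is invariant under shifts, subadditive
on triangles and additive on direct sums. Summing the second inequality of
Proposition \ref{inequalities} over $i$, we see that this subcategory contains
$G(N)$. By Theorem \ref{orlov} it is the whole of $\Perf(X)$.

In particular, if $h(E,M)=0$ then $h(\cO_X(-j),M)=0$ for all $j$, and $M=0$ by
Remark \ref{serre}. So $E$ is a generator. \qed

\section{Proof of Theorem \ref{classification}}

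On a point every nonzero complex is a classical generator, and for $n\ge2$ we apply
Theorem \ref{main}. It remains to consider a smooth projective curve $X$ of genus
$\gamma$. This case is known (see \cite{P} and \cite{EL}); we give the argument so
that the proof is complete.

Every object of $D^b(X)$ is the direct sum of its shifted cohomology sheaves.
In particular the cone of a map of sheaves $f$ is $(\ker f)[1]\oplus\coker f$. So
the sheaves in a thick subcategory are closed under kernels, cokernels and
extensions.

\begin{lemma}[de Jong]
If $\gamma\ge2$, there is a generator which is not a classical generator.
\end{lemma}

\begin{proof}
Since $\dim\Pic^1(X)>1$, there is a line bundle $L$ of degree one with no nonzero
sections. Then $\cO_X$ and $L$ form a semibrick, so $\cO_X\oplus L$ is not a
classical generator by Corollary \ref{proper}. Suppose $h(\cO_X\oplus L,M)=0$, and
let $H$ be a cohomology sheaf of $M$. Then $\chi(H)=\chi(H\otimes L^{-1})=0$. By
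Riemann--Roch, $H$ has rank zero and degree zero, and thus $H=0$.
\end{proof}

\begin{lemma}
If $\gamma\le1$, every generator is a classical generator.
\end{lemma}

\begin{proof}
Let $P$ be a generator. As $\deg\omega_X\le0$, Serre duality shows that
Harder--Narasimhan filtrations split. So $P$ is a sum of shifts of semistable
sheaves, where torsion sheaves count as semistable of slope $\infty$.

Suppose that all these sheaves have the same slope $\mu$. If $\mu=\infty$, let $M$
be the structure sheaf of a point outside the support of $P$. If $\mu<\infty$ and
$\gamma=0$, let $M=\cO_{\PP^1}(\mu-1)$. If $\mu<\infty$ and $\gamma=1$, there are
infinitely many stable bundles of slope $\mu$ by \cite{At}; let $M$ be one which is
not a Jordan--H\"older factor of a cohomology sheaf of $P$. In each case
$h(P,M)=0$, a contradiction. Hence the abelian category $\cA$ of sheaves in
$\langle P\rangle$ contains nonzero sheaves of two different slopes, and among them
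a vector bundle $A$.

We claim that $\cA$ contains a nonzero torsion sheaf. If not, it consists of vector
bundles, since the torsion of a sheaf is a direct summand. Then $\cA$ has finite
length, because the rank is additive. If $S$ and $S'$ were simple objects of $\cA$
with $\mu(S)<\mu(S')$, we would have
\[
\chi(S,S')=\rk S\cdot\rk S'\cdot\big(\mu(S')-\mu(S)+1-\gamma\big)>0,
\]
so $\Hom(S,S')\ne0$, contrary to Schur's lemma. Thus all the simple objects of
$\cA$ have the same slope, and so do all its nonzero objects. This contradiction
proves the claim.

A nonzero torsion sheaf has a direct summand $\cO_X/\mathfrak m_x^r$ with $r\ge1$.
Taking the cokernel of multiplication by a local parameter, we get
$\cO_x\in\cA$. It follows that $A(-jx)\in\cA$ for all $j\ge0$. Every coherent sheaf
$H$ is a quotient of a finite sum of copies of $A(-jx)$ for $j\gg0$, because
$A^*\otimes H(jx)$ is globally generated. Applying this also to the kernel, we
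write $H$ as the cokernel of a map in $\cA$. Hence $H\in\cA$, and
$\langle P\rangle=D^b(X)$.
\end{proof}

The two lemmas complete the proof of Theorem \ref{classification}. \qed

\section{Examples and counterexamples}

In this section $X$ is smooth of dimension $n\ge2$, so that $\Perf(X)=D^b(X)$. By
Serre duality, a generator then has zero left orthogonal as well as zero right
orthogonal.

\subsection{Examples which span the Grothendieck group}

For the bundle $E$ of Theorem \ref{main}, the classes of the objects of
$\langle E\rangle$ span a cyclic subgroup of $K_0(X)$. One might hope that a
generator is classical as soon as this subgroup is large enough. This is not the
case.

\begin{proposition}\label{ktheory}
Let $\Lambda\subset K_0(X)$ be a finitely generated subgroup. There is a semibrick
$S_1,\dots,S_t$ of bundles of rank $n$ or $n+1$ such that $S_1$ is a generator and
the subgroup spanned by $[S_1],\dots,[S_t]$ contains $\Lambda$.
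\end{proposition}

\begin{proof}
Choose nonzero vector bundles $B_1,\dots,B_s$, $s\ge1$, whose classes span a
subgroup containing $\Lambda$. Let $H_1,\dots,H_r$ be the list of the bundles
$B_l(j)$ with $1\le l\le s$ and $0\le j\le n$. The Koszul complex of $n+1$ sections
of $\cO_X(1)$ without common zeros gives $(1-[\cO_X(1)])^{n+1}=0$. Therefore, for
every $N$, the classes $[H_1(N)],\dots,[H_r(N)]$ span a subgroup containing
$\Lambda$.

Let $\Gamma$ be the disjoint union of the following connected wide patterns:
\begin{itemize}
\item the pattern $\Gamma_G$ for $G=\bigoplus_{j=0}^n\cO_X(j)$;
\item for each $l=1,\dots,r$, one row carrying $H_l$, joined to $n+\rk H_l$ columns;
\item one more row carrying $H_1$, joined to $n+1+\rk H_1$ columns.
\end{itemize}
By Proposition \ref{semibrick}, the summands of $S_\Gamma$ form a semibrick. The
first one fits into a sequence (\ref{defE}), so it is a generator by the argument
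of Subsection \ref{proofmain}. The classes of the others are
\[
(n+\rk H_l)[\cO_X]-[H_l(N)]\quad\text{and}\quad(n+1+\rk H_1)[\cO_X]-[H_1(N)] .
\]
Their span contains $[\cO_X]$, and hence every $[H_l(N)]$.
\end{proof}

\begin{corollary}
There is a vector bundle $S$ on $X$ such that $\langle S\rangle$ is a proper
subcategory of $D^b(X)$, both of its orthogonals are zero, and its objects span the
numerical Grothendieck group. If $K_0(X)$ is finitely generated, $S$ can be chosen
so that they span $K_0(X)$.
\end{corollary}

\begin{proof}
The numerical Grothendieck group is finitely generated. Apply Proposition
\ref{ktheory} and Corollary \ref{proper}, with $S=S_1\oplus\dots\oplus S_t$.
\end{proof}

On projective space no general choices are needed, and the semibrick can be taken
to be a basis.

\begin{example}
Let $X=\PP^n$, $n\ge2$. Consider the spaces of forms
\begin{align*}
W_d&=\operatorname{span}(x_0^d,\dots,x_n^d),\qquad 1\le d\le n,\\
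W_0&=\operatorname{span}(x_0^n+x_0^{n-1}x_1,\ x_0^{n-1}x_2,\ x_1^n,\dots,x_n^n).
\end{align*}
They are base point free, $\dim W_0=n+2$, and $x_0^n\notin W_0$. Put
\[
S_d=\ker\big(W_d\otimes\cO\to\cO(d)\big)\quad(1\le d\le n),\qquad
S_0=\ker\big(W_0\otimes\cO\to\cO(n)\big).
\]
The classes of these $n+1$ bundles are $(n+1)[\cO]-[\cO(d)]$ and
$(n+2)[\cO]-[\cO(n)]$. Their span contains $[\cO],\dots,[\cO(n)]$, so they form a
basis of $K_0(\PP^n)\cong\ZZ^{n+1}$.

We check that they form a semibrick. Let $W,W'$ be two of the spaces above. By
Lemma \ref{lift}, a nonzero map between the corresponding bundles is induced by
multiplication by a nonzero form $\beta$ with $\beta W\subset W'$. Suppose
$\deg\beta>0$. Since $\dim W\ge n+1$ and $\dim W'\le n+2$, the space $W'$ is
spanned by multiples of $\beta$ and at most one more form. It then has a base
point, because $n\ge2$, and this is a contradiction. So $\beta$ is a constant and
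$W\subset W'$. Neither of $W_0$ and $W_n$ contains the other, hence $W=W'$ and the
map is a scalar.

Finally, suppose that $h(S_d,M)=0$ for $0\le d\le n$, and put
$b_i=\dim\Ext^i(\cO,M)$. The sequences defining $S_n$ and $S_0$ give
\[
(n+1)b_i=\dim\Ext^i(\cO(n),M)=(n+2)b_i ,
\]
so $b_i=0$ for all $i$. It follows that $h(\cO(d),M)=0$ for $0\le d\le n$, and
$M=0$ by Theorem \ref{orlov} and Remark \ref{serre}. Thus
$S_0\oplus\dots\oplus S_n$ is a generator. By Corollary \ref{proper} it is not a
classical generator.
\end{example}

\subsection{Can the bundle be chosen better?}

\begin{remark}
In Theorem \ref{main} one cannot ask for $E$ to be stable, or even slope semistable,
for any polarization. Indeed, a slope semistable bundle $E$ stays semistable on a
general complete intersection curve $\iota:C\to X$ of sufficiently high degree
\cite{MR}. By \cite{F} there is then a nonzero bundle $B$ on $C$ with
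$H^0(C,\iota^*E^*\otimes B)=H^1(C,\iota^*E^*\otimes B)=0$. This means that
$h(E,\iota_*B)=0$, so $E$ is not a generator. For the same reason, the bundle of
Theorem \ref{main} is unstable on every smooth curve in $X$.
\end{remark}

\begin{remark}
The rank $n+1$ is also the rank of the classical generator in Theorem \ref{orlov}
and, for $n=1$, of de Jong's example. We do not claim that it is the least rank of
a non-classical generator on a given variety.
\end{remark}

\end{document}
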